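# Conformally Einstein hypersurfaces of Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally the hypersurfaces of $\mathbb R^{n+1}$, $n\ge4$, whose induced metric is conformal to an Einstein metric, and hence the Einstein hypersurfaces of all conformally flat manifolds. We also show that infinitely many of Böhm's Einstein metrics embed conformally in codimension one.

## 1. Introduction

Which Einstein manifolds occur as hypersurfaces? When the ambient space has constant curvature, the answer goes back to Fialkow [Fi] (see also [Ry]): the hypersurface has constant curvature or is an open piece of a product of two round spheres. The conformal version of the question asks for the Einstein manifolds $M^n$ that admit a *conformal* immersion into $\mathbb R^{n+1}$, and for all such immersions. Locally, this is the same as asking for the Einstein hypersurfaces of an arbitrary conformally flat manifold.

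To our knowledge, only special cases have been solved. If $M^n$ has constant curvature and $n\ge4$, the immersions are those with a principal curvature of multiplicity at least $n-1$, by Cartan [Ca]. Guo, Li and Wang [GLW] treated the case in which the Einstein metric is the Möbius metric of the hypersurface. Leandro, Pina and dos Santos [LPS] showed that the Einstein hypersurfaces of $\mathbb S^n\times\mathbb R$ and $\mathbb H^n\times\mathbb R$ have constant curvature. The closest results are those of de Lima, Manfio and dos Santos [LMS] and Borges and da Silva [BS] on warped products of an interval with a space form. The latter authors prove that there are at most three principal curvatures in that setting.

Each of these works prescribes the conformal factor, or its form. Here we solve the problem with no restriction on it.

Our starting point is the method of Jimenez and Tojeiro [JT] for hypersurfaces of $\mathbb H^k\times\mathbb S^{n-k+1}$. They regard such a hypersurface as a submanifold of the light cone, described by two symmetric tensors and a one-form. The Gauss equation forces the tensors of two isometric hypersurfaces to share eigenbundles, and the Codazzi equations then produce rotational hypersurfaces. For us the Einstein condition replaces the second immersion. It makes one tensor a quadratic polynomial in the other. However, it gives no pointwise bound on the number of principal curvatures, and obtaining one is the main part of the work.

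Let $\mathbb Q^m_\kappa$ denote the space form of curvature $\kappa$, with metric $g_\kappa$. The product $\mathbb Q^{m+1}_{-\kappa}\times\mathbb Q^{n-m}_\kappa$ is conformally flat. Given a hypersurface $f_0\colon M_0^m\to\mathbb Q^{m+1}_{-\kappa}$, we call the composition of $f_0\times\mathrm{id}$ with a conformal chart of this product a *rotational hypersurface with profile $f_0$*. If $f_0$ is itself a rotation hypersurface over a curve in hyperbolic space, we speak of a *doubly rotational hypersurface*.

**Theorem 1.** *Let $f\colon M^n\to\mathbb R^{n+1}$, $n\ge4$, be a conformal immersion of a connected Einstein manifold with Einstein constant $\Lambda$. Then $f$ has at most three distinct principal curvatures at every point. Moreover, either $M^n$ has constant curvature, or one of the following holds locally on an open and dense subset.*

*(i) $M^n$ is a product of round spheres $\mathbb S^p\times\mathbb S^q$, $p,q\ge2$, and $f$ is rotational with an umbilical profile, that is, a cyclide of Dupin.*

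*(ii) $M^n=L^2\times_\rho\mathbb Q_\kappa^{n-2}$ is either the product $\mathbb Q^2_{(n-3)\kappa}\times\mathbb Q^{n-2}_\kappa$, $\kappa\ne0$, or has the Schwarzschild–Kottler metric*
$$\frac{d\rho^2}{h}+h\,d\theta^2+\rho^2g_\kappa,\qquad h=\kappa-\frac{\Lambda\rho^2}{n-1}-\frac{\mu}{\rho^{n-3}},\quad\mu\ne0,\tag{1}$$
*and $f$ is rotational, its profile being an isometric immersion of $(L^2,\rho^{-2}g_L)$ into $\mathbb Q^3_{-\kappa}$.*

*(iii) $M^n=I\times_a\mathbb Q^p_{\kappa_1}\times_b\mathbb Q^q_{\kappa_2}$, where $I$ is an interval, $p,q\ge2$ and*
$$D:=\frac{\kappa_1}{a^2}+\frac{\kappa_2}{b^2}-\Big(\frac{a'}a-\frac{b'}b\Big)^2>0,\tag{2}$$
*and $f$ is a doubly rotational hypersurface, determined by the metric up to Möbius transformations.*

*Conversely, every Einstein metric as in (i), (ii) or (iii) locally admits such a conformal immersion.*

In (iii) the Einstein condition is a system of ordinary differential equations for $a$ and $b$. Composing with conformal charts, we obtain the following.

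**Corollary 2.** *An Einstein hypersurface of dimension $n\ge4$ of any conformally flat Riemannian manifold has at most three distinct principal curvatures. If it is connected and its curvature is not constant, then on an open and dense subset it is locally isometric to a manifold in Theorem 1.*

Unlike Fialkow's list, ours contains inhomogeneous compact manifolds.

**Theorem 3.** *Let $p,q\ge2$ and $n=p+q+1\le9$. Each of $\mathbb S^n$ and $\mathbb S^{p+1}\times\mathbb S^q$ carries infinitely many conformally inequivalent Einstein metrics that admit a conformal embedding into $\mathbb R^{n+1}$.*

The metrics in Theorem 3 are due to Böhm [Bo]. What is new is that they embed.

Section 2 collects the equations of a hypersurface of the light cone, and Section 3 characterizes the rotational examples. In Section 4 we bring in the Einstein condition. Section 5 rules out four or more principal curvatures, by encoding the structure equations in rational functions of an auxiliary variable. The remaining cases are examined in Section 6, which completes the proof of Theorem 1. In Section 7 we prove Theorem 3 and state two questions.

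## 2. Preliminaries

The light-cone model is classical, and we refer to Chapter 9 of [DT] for it. Let $\iota$ be the standard isometric embedding of $\mathbb R^{n+1}$ into the light cone of Lorentz space $\mathbb L^{n+3}$. If $f\colon M^n\to\mathbb R^{n+1}$ is a conformal immersion of a Riemannian manifold, with conformal factor $e^\varphi$, then $F=e^{-\varphi}\iota\circ f$ is an isometric immersion.

Choose a local normal frame $\{\xi,F,\zeta\}$ of $F$, where $\xi$ is a unit vector orthogonal to $F$ and $\zeta$, the vector $\zeta$ is null, and $\langle F,\zeta\rangle=1$. The second fundamental form and the normal connection are given by
$$\alpha_F(X,Y)=\langle AX,Y\rangle\xi-\langle X,Y\rangle\zeta-\langle PX,Y\rangle F,\qquad\nabla^\perp_X\xi=\omega(X)F,\qquad\nabla^\perp F=0,$$
where $A,P$ are symmetric and $\omega$ is a one-form. The data $(A,R,S)$ of [JT] correspond to $P=R-\frac12I$ and $\omega=-S$.

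The tensor $A$ differs from $e^\varphi$ times the shape operator of $f$ by a multiple of the identity, so both have the same eigenspaces. Replacing $\xi$ by $\xi+\rho F$ replaces $A$ by $A-\rho I$.

With $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$, the Gauss and Codazzi equations are
$$\mathcal R(X,Y)=AX\wedge AY+PX\wedge Y+X\wedge PY,\tag{3}$$
$$(\nabla_XA)Y-(\nabla_YA)X=\omega(Y)X-\omega(X)Y,\tag{4}$$
$$(\nabla_XP)Y-(\nabla_YP)X=\omega(X)AY-\omega(Y)AX.\tag{5}$$
The Ricci equation says that $d\omega=0$ if $A$ and $P$ commute.

The next fact is the classical uniqueness theorem (compare the characterization of weak congruence in [JT]).

**Proposition 4.** *Two conformal immersions of a connected Riemannian manifold $M^n$, $n\ge3$, into $\mathbb R^{n+1}$ whose tensors $A$ agree up to sign and multiples of the identity differ by a Möbius transformation.*

*Proof:* Choose the frames so that the tensors $A$ agree. Then the tensors $P$ agree by (3), and the forms $\omega$ agree by (4). The two lifts therefore differ by an isometry of $\mathbb L^{n+3}$ that matches the frames. It is linear, because the position vectors belong to the frames. ∎

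## 3. The rotational examples

In this section the metric need not be Einstein. We first give a variant of a known characterization of rotational hypersurfaces (see [DT] and Section 3 of [JT]).

**Proposition 5.** *Let $f$ be a conformal immersion of $M_0^m\times_\rho\mathbb Q^q_\kappa$, $m,q\ge2$, into $\mathbb R^{m+q+1}$ such that $E=T\mathbb Q^q_\kappa$ is an eigenbundle of $A$. Then $f$ is locally rotational, and its profile is an isometric immersion of $(M_0,\rho^{-2}g_{M_0})$ into $\mathbb Q^{m+1}_{-\kappa}$.*

*Proof:* Divide the metric by $\rho^2$, so that it becomes a product, and choose $\xi$ with $A|_E=0$. Equation (4) for two vectors in $E$ gives $\omega|_E=0$. For $X\in TM_0$ and $Y\in E$ it becomes $(\nabla_YA)X=\omega(X)Y$, so both sides vanish. Thus $A$ is a Codazzi tensor on $M_0$.

For such $X$ and $Y$, equation (3) gives $PX\wedge Y+X\wedge PY=0$. Hence $P$ is a multiple of the identity on $E$ and the opposite multiple on $TM_0$. By (3) on $E$, the first multiple is $\kappa/2$. On $M_0$ we are left with
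$$\mathcal R(X,X')=AX\wedge AX'-\kappa X\wedge X'.$$
So $A$ is locally the shape operator of an isometric immersion $f_0$ into $\mathbb Q^{m+1}_{-\kappa}$. Now apply Proposition 4 to $f$ and the rotational hypersurface with profile $f_0$. ∎

**Proposition 6.** *Let $M^n=I\times_a\mathbb Q^p_{\kappa_1}\times_b\mathbb Q^q_{\kappa_2}$, $p,q\ge2$. There exists locally a conformal immersion into $\mathbb R^{n+1}$ whose tensor $A$ acts on the three factors as scalars $\lambda_0,\lambda_1,\lambda_2$, with $\lambda_1\ne\lambda_2$, if and only if $D>0$. It is doubly rotational and unique up to Möbius transformations.*

*Proof:* Let $K_{ij}$ be the curvature of a plane spanned by vectors tangent to the factors $i$ and $j$. By (3),
$$(\lambda_1-\lambda_2)^2=K_{11}+K_{22}-2K_{12}=D,\qquad(\lambda_0-\lambda_1)(\lambda_1-\lambda_2)=K_{01}+K_{12}-K_{02}-K_{11}.$$
Thus $D>0$ is necessary, and uniqueness follows from Proposition 4.

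If $D>0$, then some $\kappa_i$ is positive, and we may assume $\kappa_2=1$. The metric
$$\frac{dr^2}{\kappa_1+r^2}+(\kappa_1+r^2)\,d\theta^2+r^2g_{\kappa_1}$$
has constant curvature $-1$. Put $r=a/b$. Since $\kappa_1+r^2-b^2r'^2=a^2D>0$, there is a function $\theta$ on $I$ with
$$\frac{r'^2}{\kappa_1+r^2}+(\kappa_1+r^2)\theta'^2=\frac1{b^2}.$$
Let $u$ be the arc length of $I$. Then $(u,x)\mapsto(r(u),\theta(u),x)$ is locally a rotation hypersurface of $\mathbb H^{p+2}$ with metric $b^{-2}(du^2+a^2g_{\kappa_1})$. This is the required profile. ∎

## 4. The Einstein condition

From now on $M^n$ is Einstein, $n\ge4$, and $\xi$ is chosen so that $\operatorname{tr}A=0$. Contracting (3) gives $\Lambda I=-A^2+(n-2)P+(\operatorname{tr}P)I$. Hence
$$P=\frac{A^2}{n-2}+\frac\sigma2I$$
for some function $\sigma$. In particular, $d\omega=0$.

We work on an open set where $A$ has $k$ distinct eigenvalues $\lambda_i$, with eigenbundles $E_i$ of constant ranks $n_i\le n-2$. Write $d_{ij}=\lambda_i-\lambda_j$. For $X\in E_i$ and $Y\in E_j$, equation (3) reads
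$$\mathcal R(X,Y)=K_{ij}\,X\wedge Y,\qquad K_{ij}=\lambda_i\lambda_j+\frac{\lambda_i^2+\lambda_j^2}{n-2}+\sigma.\tag{6}$$
For $Y\in E_j$, set
$$t(Y)=-n\,\omega(Y),\qquad s(Y)=\frac{n-2}2\,Y(\sigma)-n\lambda_j\,\omega(Y).$$
Part (a) below is the analogue of the holonomicity result of [DOV].

**Lemma 7.** *The following assertions hold.*

*(a) If $X,Y,Z$ lie in three different eigenbundles, then $\langle\nabla_XY,Z\rangle=0$.*

*(b) If $X,Z\in E_i$ and $Y\in E_j$, $j\ne i$, then*
$$\langle\nabla_XY,Z\rangle=\Big(\frac{s(Y)}{d_{ij}^2}+\frac{t(Y)}{d_{ij}}\Big)\langle X,Z\rangle,\qquad Y(\lambda_i)=-\frac{s(Y)}{d_{ij}}-\frac{n-1}n\,t(Y).$$

*(c) If $n_j\ge2$, then $s$ and $t$ vanish on $E_j$, and $\sigma$ and all the $\lambda_i$ are constant along $E_j$.*

*Proof:* Let $p_i=\lambda_i^2/(n-2)+\sigma/2$.

(a) For $X\in E_i$, $Y\in E_j$ and $Z\in E_l$, equation (4) gives $d_{jl}\langle\nabla_XY,Z\rangle=d_{il}\langle\nabla_YX,Z\rangle$. Equation (5) gives the same relation with the two sides multiplied by $\lambda_j+\lambda_l$ and $\lambda_i+\lambda_l$, respectively. Since $\lambda_i\ne\lambda_j$, both sides vanish.

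(b) By (4) and (5), we have $\langle\nabla_XY,Z\rangle=\Gamma\langle X,Z\rangle$ for some $\Gamma$, and
$$Y(\lambda_i)=-d_{ij}\Gamma-\omega(Y),\qquad Y(p_i)=(p_j-p_i)\Gamma+\lambda_i\,\omega(Y).$$
Substituting the first equation into the second gives $d_{ij}^2\Gamma=s(Y)+d_{ij}t(Y)$. Both formulas follow.

(c) Applied to orthonormal vectors of $E_j$, equations (4) and (5) give $Y(\lambda_j)=-\omega(Y)$ and $Y(p_j)=\lambda_j\omega(Y)$. Hence $s(Y)=0$. Differentiating $\operatorname{tr}A=0$ and using (b), we get $(n_j-n+1)\,t(Y)=0$. Thus $t(Y)=0$, and the rest is immediate. ∎

## 5. Four or more principal curvatures

This section is devoted to the following result.

**Proposition 8.** *The tensor $A$ has at most three distinct eigenvalues at every point.*

Suppose otherwise. Then there is an open set as in Section 4 with $k\ge4$, and so $n_i\le n-3$ for all $i$. We shrink this set whenever convenient.

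### 5.1 The structure equations

Choose unit sections $e_j$ of $E_j$, and put
$$s_j=s(e_j),\qquad t_j=t(e_j),\qquad\Gamma_{ij}=\frac{s_j}{d_{ij}^2}+\frac{t_j}{d_{ij}}.$$
Call $j$ *simple* if $n_j=1$. For all other indices, $s_j=t_j=0$. We may assume that each $s_j$ either never vanishes, in which case we call $j$ *active*, or vanishes identically.

Choose a function $\tau$ with $d\tau=-(n-1)\omega$, and set $z_i=\lambda_i+\tau$. Write $\dot z_j,\dot s_j,\dot t_j$ for the derivatives of $z_j,s_j,t_j$ along $e_j$. By Lemma 7 and $\operatorname{tr}A=0$,
$$e_j(z_i)=-\frac{s_j}{d_{ij}}\quad(i\ne j),\qquad\dot z_j=(n-1)t_j+s_j\sum_{i\ne j}\frac{n_i}{d_{ij}}.\tag{7}$$

If $j$ is simple, then $\nabla_Xe_j=\Gamma_{ij}X$ for $X\in E_i$, $i\ne j$. In particular, $[e_j,e_l]=\Gamma_{jl}e_j-\Gamma_{lj}e_l$ for distinct simple $j,l$. Computing the curvature tensor from Lemma 7 and comparing with (6), we obtain
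$$e_l(\Gamma_{ij})=\Gamma_{il}(\Gamma_{lj}-\Gamma_{ij})\tag{8}$$
for distinct $i,j,l$ with $j,l$ simple, and
$$e_j(\Gamma_{ij})+\Gamma_{ij}^2+e_i(\Gamma_{ji})+\Gamma_{ji}^2+\sum_{l\ne i,j}\Gamma_{il}\Gamma_{jl}+K_{ij}=0\tag{9}$$
for all $i\ne j$.

**Lemma 9.** *For distinct simple indices $j$ and $l$,*
$$e_l(s_j)=s_j\Big(\frac{s_l}{d_{jl}^2}-\frac{t_l}{d_{jl}}\Big),\qquad e_l(t_j)=t_l\Gamma_{lj}.$$

*Proof:* Take $i\ne j,l$, and write $x=d_{ij}$, $d=d_{jl}$ and $y=d_{il}=x+d$. By (7), $e_l(x)=s_lx/(yd)$. So (8) becomes
$$\frac{e_l(s_j)}{x^2}+\frac{e_l(t_j)}x-\frac{s_l}{yd}\Big(\frac{2s_j}{x^2}+\frac{t_j}x\Big)=\Big(\frac{s_l}y+t_l\Big)\Big(\frac{s_j(x-d)}{x^2d^2}-\frac{t_j}{xd}\Big).$$
This simplifies to
$$\frac1{x^2}\Big(e_l(s_j)-\frac{s_js_l}{d^2}+\frac{s_jt_l}d\Big)+\frac1x\big(e_l(t_j)-t_l\Gamma_{lj}\big)=0.$$
Since $k\ge4$, it holds for two different values of $x$. ∎

The first equations in (7) and in Lemma 9 form the Gibbons–Tsarev system [GT], which is the compatibility condition for a family of Loewner equations. From that theory we borrow the idea of treating $z_i$ as a free variable.

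Consider rational functions $G$ of $z\in\mathbb C$ whose coefficients are smooth functions on $M^n$. A prime denotes $\partial/\partial z$, and $e_j$ acts on the coefficients. Put $x_j=z-z_j$ and, for simple $j$,
$$L_j=e_j-\frac{s_j}{x_j}\frac{\partial}{\partial z},\qquad\mathcal D_j=L_j-\frac{s_j}{x_j^2}+\frac{2t_j}{x_j}.$$
For $i\ne j$, we have
$$L_jx_i=\frac{s_jx_i}{x_jd_{ij}},\qquad(L_jG)'=L_jG'+\frac{s_j}{x_j^2}G',\qquad e_j\big(G(z_i)\big)=(L_jG)(z_i),\tag{10}$$
the last identity when $G$ is regular at $z_i$.

For distinct simple $j,l$, write $x=x_j$, $y=x_l$ and $d=d_{jl}$. Lemma 9 gives
$$\begin{aligned}
L_l\Big(\frac{s_j}x\Big)-\Gamma_{lj}\frac{s_l}y&=\frac1d\Big(\frac{s_lt_j}y-\frac{s_jt_l}x\Big),\\
L_l\Big(\frac{s_j}{x^2}\Big)-\Gamma_{lj}\frac{s_l}{y^2}&=\frac1d\Big(\frac{s_lt_j}{y^2}-\frac{s_jt_l}{x^2}\Big)-\fr{s_js_l}{x^2y^2},\\
L_l\Big(\frac{t_j}x\Big)-\Gamma_{lj}\frac{t_l}y&=\frac1{xy}\Big(\frac{s_jt_l-s_lt_j}d-t_jt_l\Big).
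\end{aligned}$$
The right-hand sides are symmetric in $j$ and $l$. It follows that
$$[\mathcal D_j,\mathcal D_l]=\Gamma_{jl}\mathcal D_j-\Gamma_{lj}\mathcal D_l.\tag{11}$$

### 5.2 Two rational functions

We now solve (9). Set $c=(n-3)/(n-2)>0$ and
$$\phi_j=\sum_{l\ne j}\frac{s_l^2}{d_{jl}}-s_j(\dot z_j+2t_j),\qquad\psi_j=\sum_{l\ne j}\frac{s_l^2}{d_{jl}^2}+\dot s_j+t_j(\dot z_j+2t_j),\qquad\gamma_j=\dot t_j+\sum_{l\ne j}t_l\Gamma_{jl}.$$

**Lemma 10.** *There are polynomials $\Phi=cz^5+\cdots$ and $C=(1-4c)z^3+\cdots$, with smooth real coefficients, such that $\phi_j=\Phi(z_j)$, $\psi_j=-\Phi'(z_j)$ and $\gamma_j=C(z_j)$ for all $j$.*

*Proof:* By (7),
$$d_{ij}^2\big(e_j(\Gamma_{ij})+\Gamma_{ij}^2\big)=\frac{3s_j^2}{d_{ij}^2}+\frac{s_j(2\dot z_j+3t_j)}{d_{ij}}+\dot s_j+t_j\dot z_j+t_j^2+d_{ij}\dot t_j.$$
For $l\ne i,j$, we also have
$$d_{ij}^2\Gamma_{il}\Gamma_{jl}=\frac{s_l^2}{d_{il}^2}+\frac{s_l^2}{d_{jl}^2}-\frac{2s_l^2}{d_{il}d_{jl}}-d_{ij}t_l(\Gamma_{il}-\Gamma_{jl}).$$
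Hence (9), multiplied by $d_{ij}^2$, is
$$2\,\frac{\phi_i-\phi_j}{d_{ij}}+\psi_i+\psi_j-d_{ij}(\gamma_i-\gamma_j)+d_{ij}^2K(z_i,z_j)=0,\tag{12}$$
where
$$K(x,y)=(x-\tau)(y-\tau)+(1-c)\big((x-\tau)^2+(y-\tau)^2\big)+\sigma.$$

Define $\Phi=cz^5+\Phi_4z^4+\Phi_3z^3+\cdots$ by the conditions $\Phi(z_i)=\phi_i$ for $1\le i\le4$ and $\Phi'(z_1)=-\psi_1$. Then
$$\Phi'(x)+\Phi'(y)-2\,\frac{\Phi(x)-\Phi(y)}{x-y}=(x-y)^2H(x,y),$$
where $H=c(3x^2+4xy+3y^2)+2\Phi_4(x+y)+\Phi_3$. The quadratic part of the symmetric polynomial $K-H$ is $(1-4c)(x^2+xy+y^2)$. Hence
$$K-H=\frac{C(x)-C(y)}{x-y}$$
for a polynomial $C$ of the stated form, which we normalize by $C(z_1)=\gamma_1$.

The values of $(\Phi,-\Phi',C)$ at the $z_j$ solve (12). So the differences $(\bar\phi_j,\bar\psi_j,\bar\gamma_j)$ between the two solutions satisfy (12) with $K=0$. Moreover, $\bar\phi_i=0$ for $i\le4$, and $\bar\psi_1=\bar\gamma_1=0$.

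For distinct $i,j\in\{2,3,4\}$, the pair $(i,1)$ gives $\bar\psi_i=d_{i1}\bar\gamma_i$, and then the pair $(i,j)$ gives $\bar\gamma_i/d_{i1}=-\bar\gamma_j/d_{j1}$. Thus all the differences vanish for indices up to $4$. For $l>4$, the polynomial $2\bar\phi_l+\bar\psi_lx-\bar\gamma_lx^2$ has the four roots $d_{l1},\dots,d_{l4}$, so it is zero. ∎

The first of our two functions is
$$\Psi=\Phi-\sum_l\frac{s_l^2}{x_l}.$$
By Lemma 10, its expansion at $z_j$ is
$$\Psi=-\frac{s_j^2}{x_j}-s_j(\dot z_j+2t_j)-\big(\dot s_j+t_j(\dot z_j+2t_j)\big)x_j+O(x_j^2).\tag{13}$$

**Lemma 11.** *For every simple $j$, we have $\mathcal D_j\Psi=0$. If $i$ is not active, then $t_i=0$ and $z_i$ is a multiple zero of $\Psi$.*

*Proof:* Let $\Xi_j=\mathcal D_j\Psi$. Write (13) as $-s_j^2/x_j+\Psi_0+\Psi_1x_j+\cdots$. The polar part of $\Xi_j$ at $z_j$ is
$$-\frac{s_j(s_j\dot z_j+2s_jt_j+\Psi_0)}{x_j^2}+\frac{2t_j\Psi_0-2s_j(\dot s_j+\Psi_1)}{x_j}=0.$$
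For active $i\ne j$, Lemma 9 and (10) give
$$L_j\Big(\frac{s_i^2}{x_i}\Big)=\Big(\frac{2s_j}{d_{ij}^2}-\frac{2t_j}{d_{ij}}-\frac{s_j}{x_jd_{ij}}\Big)\frac{s_i^2}{x_i},$$
so $\Xi_j$ is regular at $z_i$ as well. Since $c$ is constant, $\Xi_j$ is a polynomial of degree at most $4$.

We claim that $\Xi_j$ vanishes to second order at every $z_i$ with $i\ne j$. If $i$ is active, then by (11)
$$\mathcal D_i\Xi_j=\mathcal D_j\Xi_i+\Gamma_{ij}\Xi_i-\Gamma_{ji}\Xi_j,$$
which is regular at $z_i$. As $s_i\ne0$, this forces $\Xi_j(z_i)=\Xi_j'(z_i)=0$.

If $i$ is not active, then (7) and (13) give
$$\Psi(z_i)=0,\qquad\Psi'(z_i)=-(n+1)t_i^2,\tag{14}$$
and $e_j(t_i)=-t_it_j/d_{ij}$ by Lemma 9. Using (10), we find
$$\Xi_j(z_i)=0,\qquad\Xi_j'(z_i)=e_j\big(\Psi'(z_i)\big)+\frac{2t_j}{d_{ij}}\Psi'(z_i)=0.$$
This proves the claim. Since $2(k-1)>4$, it follows that $\Xi_j=0$.

Finally, let $i$ be simple and not active. Then $e_i\Psi=-2t_i\Psi/x_i$. Differentiating $\Psi(z_i)=0$ along $e_i$, we get
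$$0=(\dot z_i-2t_i)\Psi'(z_i)=-(n-3)(n+1)t_i^3.$$
So $t_i=0$, and (14) completes the proof. ∎

Let $r$ be the number of active indices. We refer to the corresponding $z_j$ as *active points*.

**Lemma 12.** *The function $\Psi$ has at most two multiple zeros in $\mathbb C$. In particular, $r\ge2$.*

*Proof:* The poles of $\Psi$ are the $r$ active points. They are real and simple, with negative residues. Since $c>0$, the function $\Psi$ runs from $-\infty$ to $+\infty$ on each of the $r+1$ intervals into which they divide $\mathbb R$. Hence it has at least $r+1$ zeros of odd order.

There are $r+5$ zeros counted with multiplicity, so at most two zeros are multiple. By Lemma 11, $k-r\le2$. ∎

Let $\chi=\prod_ix_i^{n_i}$. Then $\Psi\chi$ is a polynomial of degree $n+5$ that does not vanish at the active points. For active $j$, equations (7) and (10) give $L_j\chi=-\big(s_j/x_j^2+(n-1)t_j/x_j\big)\chi$. Hence
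$$L_j(\Psi\chi)=-\frac{(n+1)t_j}{x_j}\Psi\chi.\tag{15}$$
Therefore the function $\Theta=(\Psi\chi)'/\big((n+1)\Psi\chi\big)$ satisfies
$$L_j\Theta+\frac{s_j}{x_j^2}\Theta=\frac{t_j}{x_j^2}.\tag{16}$$
Our second function is
$$S=\Psi\Theta^2-(\Psi\Theta)'+U,\qquad\text{where}\quad U=\sum_lt_l\Big(\frac{s_l}{x_l^2}+\frac{t_l}{x_l}\Big)-C.$$

**Lemma 13.** *The function $S$ has the following properties.*

*(a) It vanishes at the active points.*

*(b) Its finite poles are the simple zeros $w$ of $\Psi$, and there $S/\Psi\sim(n+1)^{-2}(z-w)^{-2}$.*

*(c) Let $i$ be non-active. If $\Psi$ has a zero of order two at $z_i$, then $S/\Psi\sim\nu(\nu-1)x_i^{-2}$, where $\nu=(n_i+2)/(n+1)<1$. If the order is higher, then $S(z_i)=0$.*

*(d) At infinity, $S/\Psi\sim\Big(\big(\frac{n-3}{n+1}\big)^2-\frac1c\Big)z^{-2}$, and the coefficient is negative.*

*(e) For active $j$, we have $L_jS+\Big(\dfrac{s_j}{x_j^2}+\dfrac{2t_j}{x_j}\Big)S=0$.*

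*Proof:* (a) Write $\Theta=\theta_0+\theta_1x_j+\theta_2x_j^2+\cdots$ at an active point. By (16),
$$t_j=s_j\theta_0,\qquad e_j(\theta_0)=\dot z_j\theta_1+s_j\theta_2.$$
Together with (13), this gives
$$\Psi\Theta^2-(\Psi\Theta)'=-\frac{s_jt_j}{x_j^2}-\frac{t_j^2}{x_j}+\big(\dot s_j\theta_0+s_j\dot z_j\theta_1+s_j^2\theta_2\big)+O(x_j).$$
The constant term is $\dot t_j$. Hence $S(z_j)=\gamma_j-C(z_j)=0$.

(b), (c) Suppose that $\Psi$ has a zero of order $\alpha$ at $w$, and let $\nu$ be the residue of $\Theta$ there. Then
$$\frac{\Psi\Theta^2-(\Psi\Theta)'}{\Psi}=\frac{\nu(\nu-\alpha+1)}{(z-w)^2}+O\Big(\frac1{z-w}\Big).$$
A simple zero of $\Psi$ is not a root of $\chi$, by Lemma 11, so there $\nu=1/(n+1)$. For non-active $i$, we have $U(z_i)=\gamma_i-C(z_i)=0$. Both assertions follow.

(d) We have $\Theta\sim\nu/z$ with $\nu=(n+5)/(n+1)$. Thus $S\sim\big(c(\nu-2)^2-1\big)z^3$.

(e) Let $\mathcal E_j$ be the operator in the statement. By (10), (16) and Lemma 11,
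$$L_j(\Psi\Theta)=-\frac{2t_j}{x_j}\Psi\Theta+\frac{t_j}{x_j^2}\Psi,\qquad\text{and so}\qquad\mathcal E_jS=-\Big(\frac{t_j\Psi}{x_j^2}\Big)'+\mathcal E_jU.$$
The right-hand side is regular away from the active points. It vanishes at each non-active $z_i$, because $\Psi$, $\Psi'$ and $U$ do.

By (a), $\mathcal E_jS$ is regular at $z_j$ and vanishes at the other active points. By (d), it is $O(z^2)$ at infinity. So it is a polynomial of degree at most $2$ with at least $k-1\ge3$ roots. ∎

### 5.3 Proof of Proposition 8

We use the following observation twice. Let $G\not\equiv0$ be holomorphic at an active point $z_j$ and satisfy
$$L_jG=\big(-s_j/x_j^2+O(1/x_j)\big)G.$$
Restrict to an open set where the order $\mu$ of $G$ at $z_j$ is constant. Comparing the terms of order $\mu-2$ gives $\mu=1$.

In particular, we may assume that $S$ has simple zeros at the active points. Then $\Psi S$ is a polynomial of degree $8$ that does not vanish at them, and $L_j(\Psi S)=-4t_j\Psi S/x_j$. Define
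$$Q=\frac{(\Psi S)^{n+1}}{(\Psi\chi)^4},\qquad J=\frac1{(n+1)^2}-\frac{16\,S\,Q^2}{\Psi\,Q'^2}.$$
The function $Q$ has a pole of order $4(n-3)$ at infinity. It is holomorphic and nonzero at the active points, and $L_jQ=0$ for active $j$ by (15).

Hence $L_jQ'=-s_jQ'/x_j^2$, and we may assume that $Q'$ has simple zeros at the active points. Since $L_j(S/\Psi)=-2s_jS/(x_j^2\Psi)$, we conclude that $J$ is holomorphic at these points and that $L_jJ=0$.

Suppose that $G$ is holomorphic at $z_j$ and $L_jG=0$. Then $G'(z_j)=0$, so $G'/Q'$ has the same two properties, by (10). Thus all the iterated derivatives of $J$ with respect to $Q$ are holomorphic at $z_j$.

Now fix a point of $M^n$. Choose a holomorphic coordinate $y$ centered at $z_j$ such that $Q=Q(z_j)+y^2$. As $d/dQ=(2y)^{-1}d/dy$, the function $J$ must be even in $y$.

By Lüroth's theorem, $\mathbb C(Q,J)=\mathbb C(Z)$ for a rational function $Z$ of $z$, and we may assume that $Z(\infty)=\infty$. The function $Z$ is also even in $y$. So it is ramified at each of the $r$ active points.

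For $w\in\mathbb C$, let $\alpha_w,\beta_w,n_w$ be the orders of $\Psi,S,\chi$ at $w$. The order of $Q$ is then
$$o_w=(n-3)\alpha_w+(n+1)\beta_w-4n_w.$$

*Step 1: $Z$ is a polynomial.* By Lemma 13 and $n_w\le n-3$, a finite pole of $Q$ is either a simple zero of $\Psi$ or a non-active $z_i$ with $\alpha_{z_i}=2$. Lemma 13 also gives
$$J=0,\qquad J=\frac1{(n-3-2n_i)^2},\qquad J=\frac{n-2}{(n-3)^3}\tag{17}$$
at a simple zero of $\Psi$, at a non-active $z_i$ with $\alpha_{z_i}=2$, and at infinity, respectively. The second value is $\infty$ if $2n_i=n-3$.

The third value differs from the first. It also differs from the second, because $n-2$ does not divide $(n-3)^3$. Since $Q$ and $J$ are functions of $Z$, the fiber of $Z$ through $\infty$ contains no other point.

Let $N=\deg Z$, and let $m_w$ be the ramification index of $Z$ at $w$. Then $\sum_{w\in\mathbb C}(m_w-1)=N-1$, so $N\ge r+1$. Moreover, any $h$ finite fibers without active points contain at least
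$$hN-(N-1-r)=(h-1)N+r+1\tag{18}$$
distinct points.

By the definition of $J$, the function $S/\Psi$ is the product of $Z'^2$ and a rational function of $Z$. Set
$$\epsilon_w=\beta_w-\alpha_w+2,\qquad\delta_w=\tfrac12\big(o_w-(n+1)\epsilon_w\big)=(n-1)\alpha_w-2n_w-(n+1).$$
It follows that $o_w/m_w$, $\epsilon_w/m_w$ and $\delta_w/m_w$ are constant on each fiber.

*Step 2: $\Psi$ has no multiple zeros.* Suppose that $w$ is one. We claim that its fiber consists of multiple zeros of $\Psi$.

If $w$ is a non-active $z_i$ with $\alpha_w=2$, then $\epsilon_w=0$. Since $\epsilon\ge2$ wherever $\alpha\le0$, every point of the fiber is a zero of $\Psi$. By (17), none of them is simple.

Otherwise, either $n_w=0$ or $\alpha_w\ge3$, and in both cases $\delta_w>0$. Since $\delta<0$ wherever $\alpha\le1$, the claim follows in this case too.

By (18), the fiber has at least $r+1\ge3$ points. This contradicts Lemma 12.

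*Step 3: a final count.* By Step 2 and Lemma 11, all indices are active. So $r=n$ and $N\ge5$. The finite poles of $Q$ are the $n+5$ zeros of $\Psi$, and they fill $h_1\ge1$ fibers. The zeros of $Q$ are the $N_0\le8$ distinct roots of $\Psi S$, and they fill $h_0\ge1$ fibers. None of these fibers contains an active point. Applying (18) with $h=h_0+h_1$, we obtain
$$(h_0N-N_0)+(h_1-1)N\le4.$$
Both summands are nonnegative. Hence $h_1=1$, and so $N\ge n+5\ge9$. It follows that $h_0=1$ and $N_0\ge N-4\ge5$.

At every zero of $Q$ we have $\delta_w=-(n+1)$. So these points all have the same ramification index $m$, and $N=mN_0$. Since $N>8\ge N_0$, we have $m\ge2$. Then $N-N_0\ge N_0\ge5$, a contradiction. ∎

## 6. The classification

### 6.1 The remaining cases

Return to the setting of Section 4, now with $k\le3$. Suppose that $n_j\ge2$. By Lemma 7, the distribution $E_j$ is umbilical and $E_j^\perp$ is totally geodesic. By (6), $\mathcal R(E_j,E_j)E_j\subset E_j$. So the Codazzi equation of the leaves shows that $E_j$ is spherical.

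By Hiepko's theorem ([DT], Theorem 10.4), $M^n$ is locally a warped product. Its base is tangent to the eigenbundles of rank one, and its fibers are tangent to the others. If there is no eigenbundle of rank one, it is a Riemannian product. The fibers have constant curvature, by (6) and Lemma 7(c).

Since $n_j\le n-2$ for all $j$, there are three cases.

*All multiplicities are at least two.* Then $K_{ij}=0$ for $i\ne j$. If $k=3$, subtracting these equations in pairs gives $(n-3)\lambda_i=-(\lambda_1+\lambda_2+\lambda_3)$ for each $i$, which is impossible. So $k=2$.

The sum of the curvatures of the two factors is $K_{11}+K_{22}-2K_{12}=d_{12}^2>0$. The Einstein condition forces them to have the same sign, so both are positive. Proposition 5 now gives (i).

*The multiplicities are $1,1,n-2$.* Then $M^n=L^2\times_\rho\mathbb Q^{n-2}_\kappa$, and $f$ is described by Proposition 5. The Einstein metrics of this form are known ([Be], Chapter 9), and we recall the argument.

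The Einstein equation on the base says that $\operatorname{Hess}\rho$ is a multiple of $g_L$. If $\rho$ is constant, we obtain the product in (ii). Where $d\rho\ne0$, the function $h=\|\operatorname{grad}\rho\|^2$ depends only on $\rho$, and $g_L=d\rho^2/h+h\,d\theta^2$. The Einstein equation on the fiber is
$$(n-3)(\kappa-h)-\rho h'=\Lambda\rho^2,$$
which gives (1). The values excluded in (ii) correspond to metrics of constant curvature.

*The multiplicities are $1,p,q$, with $p,q\ge2$.* Then Proposition 6 gives (iii).

### 6.2 Proof of Theorem 1

The first assertion is Proposition 8. Suppose that $M^n$ does not have constant curvature. Einstein metrics are real analytic [DK], so the Weyl tensor is nonzero on an open and dense subset. By (3), it vanishes wherever $A$ has an eigenvalue of multiplicity at least $n-1$. Hence the open sets considered in Section 4, with $M^n$ of nonconstant curvature, cover a dense subset, and Section 6.1 applies to them.

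For the converse, in case (i) we use an umbilical immersion of the first sphere into the appropriate hyperbolic space. In case (ii) the surface $(L^2,\rho^{-2}g_L)$ is real analytic. By the Cartan–Janet theorem, it admits local isometric immersions into $\mathbb Q^3_{-\kappa}$, and any of them serves as a profile. Case (iii) follows from Proposition 6. ∎

## 7. Towards the compact case

Consider $SO(p+1)\times SO(q+1)$-invariant metrics
$$g=du^2+a^2g_{\mathbb S^p}+b^2g_{\mathbb S^q},\qquad u\in[0,T],$$
on $\mathbb S^n$ or $\mathbb S^{p+1}\times\mathbb S^q$, where $n=p+q+1$. At each end of the interval, one of $a,b$ is odd with derivative $\pm1$, and the other is even and positive. We call the value of the latter the radius of the singular orbit.

Put $\alpha=a'/a$, $\beta=b'/b$ and $H=p\alpha+q\beta$. If $g$ is Einstein with $\Lambda=n-1$, then
$$\alpha'+H\alpha=\frac{p-1}{a^2}-(n-1),\qquad\beta'+H\beta=\frac{q-1}{b^2}-(n-1).\tag{19}$$

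We use the following consequence of Böhm's existence and convergence theorems.

**Theorem 14** ([Bo]). *Let $p,q\ge2$ and $n\le9$. On each of the two manifolds there is a sequence of pairwise non-isometric invariant Einstein metrics with $\Lambda=n-1$ and the following properties. The radii of both singular orbits tend to zero, $T$ tends to $\pi$, and*
$$(a,b)\to\Big(\sqrt{\tfrac{p-1}{n-2}}\,\sin u,\ \sqrt{\tfrac{q-1}{n-2}}\,\sin u\Big)$$
*in the $C^1$ topology on compact subsets of $(0,\pi)$.*

**Lemma 15.** *For all but finitely many of these metrics, the function $D$ in (2) extends smoothly to $[0,T]$, is even at both ends, and is positive.*

*Proof:* Smoothness and evenness follow from
$$D=\frac{1-a'^2}{a^2}+\frac{1-b'^2}{b^2}+2\alpha\beta.$$
By (19),
$$D'+2HD=2(n-2)\Big(\frac\beta{a^2}+\frac\alpha{b^2}\Big),\qquad\big(a^{2p-2}(1-a'^2)\big)'=2a^{2p}\alpha\,(n-1+q\alpha\beta).\tag{20}$$
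The second identity also holds with the roles of the two spheres exchanged.

Let $\delta=\frac13(n-1)^{-1/2}$, and suppose that $a(0)=0$ and $b(0)<\delta$. Then (19) gives $b''(0)>0$. So $\alpha$ and $\beta$ are positive on a maximal interval $(0,u_*)$, with $u_*<T$. On this interval, (20) gives $a'<1$ and $b'<1$.

One of $\alpha,\beta$ vanishes at $u_*$, with nonpositive derivative. By (19), one of $a(u_*),b(u_*)$ is then at least $3\delta$. Hence $u_*>2\delta$.

The first identity in (20) shows that $a^{2p}b^{2q}D$ increases from zero on $(0,u_*)$. Letting $u\to0$ in that identity, we also get
$$pD(0)=(n-2)\,\frac{1+b(0)b''(0)}{b(0)^2}>0.$$
Thus $D>0$ on $[0,2\delta]$, and the same argument applies at the other end.

On $[\delta,\pi-\delta]$, the functions $D$ converge uniformly to a positive multiple of $\sin^{-2}u$. Since $T\to\pi$, the three intervals eventually cover $[0,T]$. ∎

*Proof of Theorem 3:* Take a metric for which the conclusion of Lemma 15 holds. Define a map into $\mathbb R^{p+1}\times\mathbb R^{q+1}=\mathbb R^{n+1}$ by
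$$f(u,x,y)=\frac{e^{\vartheta(u)}}{\sqrt{a^2+b^2}}\,(a\,x,\ b\,y),\qquad\vartheta'=\frac{ab\sqrt D}{a^2+b^2},$$
where $x\in\mathbb S^p$ and $y\in\mathbb S^q$. The function $\vartheta$ is smooth and even at both ends, so $f$ is smooth across the singular orbits.

Since $a^2b^2D=a^2+b^2-(a'b-ab')^2$, the metric induced by $f$ is $e^{2\vartheta}(a^2+b^2)^{-1}g$. Thus $f$ is a conformal immersion. It is injective on each orbit, and $\|f\|=e^\vartheta$ is strictly increasing in $u$. Hence $f$ is an embedding.

Finally, by Obata's theorem [Ob], conformally equivalent Einstein metrics on a compact manifold with the same positive Einstein constant are isometric. So the metrics above are pairwise conformally inequivalent. ∎

Theorem 1 is local, and we have not classified the compact examples. Two questions remain.

(i) Does every non-round invariant Einstein metric on $\mathbb S^n$ or $\mathbb S^{p+1}\times\mathbb S^q$ satisfy $D>0$?

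(ii) Is every compact conformally Einstein hypersurface of $\mathbb R^{n+1}$, $n\ge4$, conformal to a round sphere, to a product of two round spheres, or to one of these invariant metrics?
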